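# Nonparametric Graph Selection at the Minimax Rate by Goodness of Fit Screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations are needed to recover the graph of a continuous Markov random field with unknown smooth potentials. Consider a density on $[0,1]^p$ whose potentials involve at most $k$ variables, are Hölder of order $s$, and have bounded total norm at each vertex. If the maximal potentials have strength at least $\alpha$, the sample complexity of exact recovery with probability $1-\delta$ is of exact order
$$\alpha^{-2-k/(2s)}\sqrt{\log(p/\delta)}+\alpha^{-2}\log(p/\delta).$$
This holds for every $k\ge2$ and $s>0$. The rate is attained in time $p^k\,\mathrm{poly}(n)$, with no assumption on degrees, incoherence or correlation decay. Our procedure carries the goodness of fit screening of Han (2019) from regression to graphical models. It fits splines under a conditional strictly convex loss, and ranks each candidate clique by how quickly that clique can reduce the loss.

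## 1. Introduction

Graphical models are used in genomics, neuroscience and physics to describe which of many variables interact directly. The variables are often continuous, their distribution has no known parametric form, and their number $p$ may far exceed the sample size. By the Hammersley–Clifford theorem, a positive density whose conditional independence graph has cliques of size at most $k$ is proportional to
$$\exp\Big\{\sum_{1\le|T|\le k}f_T(x_T)\Big\},\tag{1.1}$$
where $T$ ranges over subsets of $\{1,\dots,p\}$. Let $\mathcal E$ be the edge set of the graph. The selection problem is to construct $\widehat{\mathcal E}$ from independent observations so that
$$P(\widehat{\mathcal E}=\mathcal E)\ge1-\delta.\tag{1.2}$$

Lafferty, Liu & Wasserman (2012) review the difficulties of this problem. Much of the literature avoids them by restricting the distribution or the graph, as in the Gaussian copula model of Liu, Lafferty & Wasserman (2009) and the forest model of Liu et al. (2011). For nonparametric pairwise potentials, Janofsky (2015) and Sun, Kolar & Xu (2015) proved selection consistency under irrepresentability conditions. Guarantees without such conditions are known for discrete variables (Vuffray et al. 2016, Klivans & Meka 2017) and for continuous potentials in a known finite basis (Shah, Shah & Wornell 2021). Smedira et al. (2026) list information-theoretic bounds for continuous variables, and extensions beyond polynomial potentials, as open questions.

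We study (1.1) on $[0,1]^p$ with $s$-smooth potentials. This covers the following examples.

Example 1 (Pairwise Models): $k=2$, and a vertex may have arbitrarily many neighbors provided that their total influence is bounded.

Example 2 (Bounded Degree): The degrees are bounded and every clique carries an arbitrary smooth potential.

Example 3 (Polynomial Models): Every potential is a polynomial of bounded degree.

Our first goal is to find the sample complexity of (1.2). With $L=\log(p/\delta)$ and signal strength $\alpha$, we show that its order is
$$N=\alpha^{-2-k/(2s)}\sqrt L+\alpha^{-2}L.\tag{1.3}$$
This is also the cost of testing a single $k$-variate density at level $\delta/p$. The unknown dependence on the other $p-k$ variables therefore costs only a constant factor.

Our second goal is to attain (1.3) efficiently. We start from the idea of Han (2019): fit splines under a loss whose conditional expectation is strictly convex, and judge a candidate by goodness of fit instead of by the size of its fitted function. For a graph, the fit must be adjusted for all the other variables. Our error bound for this adjustment is of order $\sqrt\alpha$, much larger than the signal. However, the error enters the goodness of fit only through its square. The squared error is small in $L_1$, and we show that it is also small in $L_2$ at fine scales. We therefore examine coarse and fine scales with different statistics.

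Section 2 introduces the loss and the procedure. Section 3 gives the exponential bound, the sure screening property and the minimax rate. Section 4 treats computation, and section 5 discusses adaptation and limitations. The Appendix contains the proofs.

## 2. Clique Screening under Convex Loss

### 2.1 A Conditional Strictly Convex Loss

Let $A_i$ be the operator that integrates $x_i$ over $[0,1]$. A function of $x_T$ is *centered* if $A_i$ annihilates it for every $i\in T$. We take all $f_T$ in (1.1) to be centered, which loses no generality and makes them unique. Then $\{i,j\}\in\mathcal E$ exactly when $f_T\ne0$ for some $T\supseteq\{i,j\}$.

**Definition 1.** A set $S$ with $2\le|S|\le k$ is *null* if $f_T=0$ for all $T\supseteq S$. It is *maximal* if $f_S\neq0$ and $f_T=0$ for all $T\supsetneq S$.

With $s'=\lceil s\rceil-1$, the Hölder norm is
$$\|f\|_{C^s}=\max_{|a|\le s'}\|\partial^af\|_\infty+\max_{|a|=s'}\sup_{x\ne y}\frac{|\partial^af(x)-\partial^af(y)|}{\|x-y\|_\infty^{s-s'}}.$$
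The *width* of the model is $\max_i\sum_{T\ni i}\|f_T\|_{C^s}$. Let $\lambda\ge1$ be a known bound on the width, and put $\Lambda=15^k\lambda$. Fix an integer $r\ge0$, which will be the spline degree.

Throughout, $p\ge k\ge2$ and $0<\delta\le1/4$. The letter $c$ denotes positive constants depending only on $k$ and $r$, unless stated otherwise. The letters $C,C_0,C_1,\dots$ denote numbers of the form $e^{c\lambda}$. Unsubscripted constants may change from line to line. The symbols $\|\cdot\|_1$, $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure.

Let $H_i=\sum_{T\ni i}f_T$. We fit $H_i$ under the exponential loss $e^{-h(X)}$.

**Proposition 2.1.1.** *If $A_ih=0$ and $\|h\|_\infty\le\Lambda$, then*
$$C^{-1}E[(h-H_i)^2\mid X_{-i}]\le E[e^{-h}-e^{-H_i}\mid X_{-i}]\le C\,E[(h-H_i)^2\mid X_{-i}].$$

Thus the loss is strictly convex conditionally on the other variables, whatever their joint distribution may be.

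### 2.2 Goodness of Fit Clique Screening

Split $3n$ observations into three equal parts, with empirical means $\mathbb P^{(1)},\mathbb P^{(2)},\mathbb P^{(3)}$. The tuning parameters are an accuracy $\varepsilon\in(0,1]$ and an integer $J\ge1$. The *coarse grid* consists of cubes of side $1/J$, and the *fine grid* of cubes of side $1/J^2$.

**Step 1 (nodewise fits).** Consider functions of $x_T$ that are polynomials of total degree at most $r$ on each coarse cube. For such a function, let $\|h\|_*$ be the maximum over cubes of the sum of the absolute coefficients in the monomial basis. Note that $\|h\|_\infty\le\|h\|_*$. Let $V_T$ be the subspace of centered functions, and set
$$\mathcal H_i=\Big\{\sum_{T\ni i,\ |T|\le k}h_T:\ h_T\in V_T,\ \sum_T\|h_T\|_*\le\Lambda\Big\}.$$
Find $\widehat h_i=\sum_T\widehat h_{i,T}\in\mathcal H_i$ that minimizes $\mathbb P^{(1)}e^{-h}$ up to an additive error $\varepsilon$.

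**Step 2 (the model without $S$).** For each $S$ with $2\le|S|\le k$, write $U=X_S$ and define
$$\widehat g=\sum_{T:\ T\cap S\ne\emptyset,\ T\not\supseteq S}\widehat h_{\min(T\cap S),\,T},\qquad w=e^{-\widehat g(X)}.$$
Adding a small multiple of $t(U)$ to $\widehat g$ reduces the expected loss at the rate
$$E[w\,t(U)]=\langle m,t\rangle .$$
Here the first sample is held fixed, and $m$ is the density of $U$ under the measure $w\,dP$. The density of $U$ under $P$ is at most $e^{2k\lambda}$, so $0\le m\le C_0:=e^{2k\lambda+k\Lambda}$.

Let $\Pi=\prod_{i\in S}(I-A_i)$. Let $W_1\subseteq W_2$ be the spaces of functions on $[0,1]^S$ that are polynomials of degree at most $2r+1$ in each variable on each coarse, respectively fine, cube. Let $R_1,R_2$ be the orthogonal projections onto these spaces, and put $Q=\Pi(R_2-R_1)$. The population utility of $S$ is
$$G_S^\star=\|\Pi R_1m\|_1+\|Qm\|_2 .$$
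The first term is the fastest reduction of the loss along $t=\Pi R_1v$ with $\|v\|_\infty\le1$. The second is the fastest reduction along $t=Qv$ with $\|v\|_2\le1$.

**Step 3 (empirical utility).** Define $\widehat m\in W_2$ by $\langle\widehat m,v\rangle=\mathbb P^{(2)}[w\,v(U)]$ for all $v\in W_2$. Obtain $\widetilde m$ by setting $\widehat m$ to zero on every fine cube where its root mean square exceeds
$$\tau=2C_0+J^{2k}/(n\varepsilon^2).$$
Evaluate the fitted direction $Q\widetilde m$ on the third sample, and set
$$Y_S=\mathbb P^{(3)}[w\,(Q\widetilde m)(U)],\qquad G_{n,S}=\|\Pi R_1\widehat m\|_1+\sqrt{\max(Y_S,0)} .$$

**Step 4 (selection).** Select $S$ if $G_{n,S}>\nu_n$, with $\nu_n$ given in Theorem 3.3.1. Let $\widehat{\mathcal E}$ consist of all pairs contained in a selected set.

When $k=2$ we also consider a *pairwise variant*. It uses $Q=\Pi R_2$ and omits the $L_1$ terms from $G_S^\star$ and $G_{n,S}$.

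## 3. Sure Screening Properties

### 3.1 Preliminaries

We use the following conditions.

- **(A)** The density has the form (1.1) on $[0,1]^p$, with width at most $\lambda$.
- **(B)** $s\le r+1$ and $J^{-2s}\le\varepsilon$.
- **(C)** $n\varepsilon^2\ge J^k\sqrt L+L$.
- **(D)** $\|f_S\|_1\ge\alpha$ for every maximal set $S$.

Conditions A and D are the continuous counterparts of the width and identifiability conditions of Klivans & Meka (2017). Conditions B and C concern only the tuning parameters and the sample size.

**Lemma 3.1.1.** *Under Conditions A–C, with probability at least $1-\delta/2$ over the first sample,*
$$\max_i E\big(\widehat h_i(X)-H_i(X)\big)^2\le C\varepsilon.\tag{3.1}$$

The fitted functions are thus accurate to order $\sqrt\varepsilon$. The next lemma shows that the utilities separate null from maximal sets at the smaller order $\varepsilon$.

**Lemma 3.1.2.** *Under Conditions A and B and on the event (3.1), there is $C_1$ such that:*

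*(i) if $S$ is null, then $G_S^\star\le C_1\varepsilon$;*

*(ii) if $S$ is maximal, then $\|f_S\|_1\le C_1(G_S^\star+\varepsilon)$.*

*For the pairwise variant both statements hold, with $\|f_S\|_2$ in (ii).*

### 3.2 Exponential Bound for the Utilities

**Theorem 3.2.1.** *Under Conditions A and C there is $C_2$ such that, conditionally on the first sample,*
$$P\Big(\max_S|G_{n,S}-G_S^\star|>C_2\varepsilon\Big)\le\delta/2 .$$
*The same holds for the pairwise variant.*

The dimension of $W_2$ may exceed $n$, so $\widehat m$ need not be consistent. The trimming in Step 3 makes the bound valid for all $L$ allowed by Condition C, including $L$ proportional to $n$.

### 3.3 Sure Screening and Exact Recovery

**Theorem 3.3.1.** *Assume Conditions A–C and take $\nu_n=(C_1+C_2)\varepsilon$. There is $C_3$ such that, with probability at least $1-\delta$:*

*(i) every maximal set with $\|f_S\|_1\ge C_3\varepsilon$ is selected;*

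*(ii) $\widehat{\mathcal E}\subseteq\mathcal E$.*

*If Condition D also holds with $\alpha\ge C_3\varepsilon$, then $\widehat{\mathcal E}=\mathcal E$ on this event. For the pairwise variant, $\|f_S\|_2$ may replace $\|f_S\|_1$ in (i) and in Condition D.*

Part (ii) needs no lower bound on the signals. Any number of undetectably weak potentials may be present without producing a false edge.

### 3.4 The Minimax Sample Size

Let $n^\star$ be the least sample size at which some procedure satisfies (1.2) for all densities obeying Conditions A and D. Recall $N$ from (1.3).

**Theorem 3.4.1.** *For every $k\ge2$ and $s>0$ there are $c_1,c_2,\alpha_0>0$, depending only on $k$ and $s$, such that*
$$c_1e^{c_1\lambda}N\le n^\star\le e^{c_2\lambda}N$$
*for all $\lambda\ge1$, $p\ge k$, $0<\alpha\le\alpha_0$ and $0<\delta\le1/4$. The procedure of section 2.2 attains the upper bound. When $k=2$, the same bounds hold with the $L_2$ norm in Condition D, using the pairwise variant.*

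For fixed $\lambda$, the smallest signal that permits exact recovery is therefore of order
$$\big(\sqrt L/n\big)^{2s/(4s+k)}+\sqrt{L/n}.$$
The exponent depends on the order of the interactions and not on the sizes of the neighborhoods. For Example 3 the first term disappears.

**Corollary 3.4.1.** *Fix $k$, $\lambda$ and $r\ge2$, and let $s=r+1$. If the class is restricted to polynomial potentials of total degree at most $r$, then $n^\star\asymp\alpha^{-2}L$ for all sufficiently small $\alpha$.*

### 3.5 Connection and Comparison with Related Literature

The closest nonparametric results are those of Janofsky (2015) and Sun, Kolar & Xu (2015). They give sufficient conditions for pairwise models under irrepresentability. Theorem 3.4.1 removes that assumption, allows interactions of any fixed order, and has a matching lower bound. To our knowledge, the minimax rate was not known even for pairwise models of bounded degree. One could instead test conditional independence given every possible neighborhood. The time is then exponential in the degree, and general nonparametric tests deteriorate with the dimension of the conditioning set (Neykov, Balakrishnan & Wasserman 2021).

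The exponential loss was used for log-density ANOVA models by Jeon & Lin (2006). Its nodewise form is the interaction screening objective of Vuffray et al. (2016), developed further by Vuffray, Misra & Lokhov (2020) and Shah, Shah & Wornell (2021). Step 1 is a spline version of their estimator, and they select edges by thresholding fitted components. Thresholding on the strength of (3.1) would require $\varepsilon$ of order $\alpha^2$, and hence at least order $\alpha^{-4}L$ observations. This fourth power also appears in the bounded-width guarantees of Klivans & Meka (2017) and Wu, Sanghavi & Dimakis (2019). Han (2019) obtained an analogous improvement from a fourth to a second power in marginal regression, using goodness of fit.

Several other ingredients have precedents. Cancellation of first-order nuisance errors underlies doubly robust estimation (Tchetgen Tchetgen, Robins & Rotnitzky 2010) and the test of Shah & Peters (2020). Gerber, Han & Polyanskiy (2023) and Lundborg et al. (2024) obtain optimal tests by learning a direction on one sample and evaluating it on another. For a single distribution, rates of the form (1.3) go back to Ingster (1987) and, with the dependence on the error probability, to Diakonikolas et al. (2018). Our lower bound follows Ingster's method. The main new step is the two-scale control of the nuisance error in Lemma 3.1.2, which lets the testing rate survive in a high dimensional dependent model.

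## 4. Computation

Step 1 can be solved by the Frank–Wolfe algorithm. After $j$ iterations its error is at most $2\Gamma/(j+2)$, where $\Gamma$ bounds the second derivative of the objective along segments of $\mathcal H_i$ parametrized by $[0,1]$ (Jaggi 2013). Here $\Gamma\le4\Lambda^2e^\Lambda$, so $C/\varepsilon$ iterations suffice.

An iteration solves one linear program with $O(J^k)$ variables for each of the at most $p^{k-1}$ sets $T\ni i$, and adds at most one component to the fit. Starting from zero, each $\widehat h_i$ therefore has at most $C/\varepsilon$ nonzero components.

Condition C gives $J^k\le n$ and $\varepsilon^{-1}\le\sqrt n$. Steps 2 and 3 thus take $C\,\mathrm{poly}(n)$ operations for each $S$. The $L_1$ norm can be computed to accuracy $\varepsilon$ by a Riemann sum, which only changes $C_2$. The total is $Cp^k\,\mathrm{poly}(n)$ arithmetic operations.

## 5. Further Discussions

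### 5.1 Unknown Smoothness

Given $\alpha$ and $\lambda$, take $\varepsilon=\alpha/C_3$ and let $J$ be the largest integer allowed by Condition C. The procedure then depends on $r$ but not on $s$. Condition B holds as soon as the sample size reaches a sufficiently large multiple of (1.3) for the true smoothness. A single procedure therefore attains the rate for every $s\le r+1$, with no logarithmic loss.

### 5.2 Limitations

The dependence on the width is exponential in both bounds of Theorem 3.4.1, but the constants in the two exponents do not match. For $k\ge3$ we measure signals in $L_1$, and we do not know whether the same rate is attainable in polynomial time for $L_2$ signals. Unbounded potentials on $\mathbb R^p$ are not covered, so we answer the questions of Smedira et al. (2026) only for compact support. Finally, the threshold $\nu_n$ uses worst-case constants and has not been tuned for practice.

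## Appendix: Proofs

### A.1 Tools

**Concentration.** We use Talagrand's inequality (Bousquet 2002). Let $\mathcal F$ be a separable class with $|f|\le b$ and $Ef^2\le\sigma^2$, and let $\Xi=\sup_{f\in\mathcal F}|(\mathbb P_n-E)f|$. With probability at least $1-e^{-x}$,
$$\Xi\le c\big(E\,\Xi+\sigma\sqrt{x/n}+bx/n\big).\tag{A.1}$$
We always take $x=\log(8p^k/\delta)\le(k+1)L$. For a single function, $E\,\Xi\le\sigma/\sqrt n$, so the first term can be dropped.

**Projections.** On a cube, the mean absolute value, root mean square and maximum of a polynomial of bounded degree are comparable. The projections $R_j$ act cube by cube, so their norms on $L_1$ and $L_\infty$ are at most $c$. They are tensor products of univariate projections that fix constants and preserve integrals, so they commute with each $A_i$. Hence $\Pi R_j$ and $Q$ are orthogonal projections, with norms at most $c$ on $L_1$ and $L_\infty$. The operator $\Pi$ annihilates every function that does not depend on some coordinate in $S$.

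**Approximation.** On each coarse cube, replace $f_T$ by its Taylor polynomial of degree $s'$ at the center. The error is at most $c\|f_T\|_{C^s}J^{-s}$. The $*$-norm is at most $\|f_T\|_{C^s}\sum_a2^{|a|}/a!\le e^{2k}\|f_T\|_{C^s}$. Now apply $\prod_{i\in T}(I-A_i)$, which fixes $f_T$. Each $A_i$ preserves the piecewise polynomial form and increases neither $\|\cdot\|_*$ nor $\|\cdot\|_\infty$. We obtain $f_T^\circ\in V_T$ such that, under Condition B,
$$\|f_T^\circ\|_*\le15^k\|f_T\|_{C^s},\qquad\|f_T-f_T^\circ\|_\infty\le c\|f_T\|_{C^s}\sqrt\varepsilon .\tag{A.2}$$
Taylor approximation on the fine grid and the boundedness of $R_2$ give
$$\|f_S-R_2f_S\|_\infty\le CJ^{-2s}\le C\varepsilon.\tag{A.3}$$

### A.2 Proofs of Proposition 2.1.1 and Lemma 3.1.1

The conditional density of $X_i$ is $e^{H_i}/A_ie^{H_i}$, which lies between $e^{-2\lambda}$ and $e^{2\lambda}$. Put $d=H_i-h$. Since $A_id=0$,
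$$E[e^{-h}-e^{-H_i}\mid X_{-i}]=\frac{A_i(e^d-1-d)}{A_ie^{H_i}}.$$
For $|d|\le\lambda+\Lambda$ we have $C^{-1}d^2\le e^d-1-d\le Cd^2$. This proves the proposition.

The space $V_T$ has dimension at most $cJ^k$, so its $*$-unit ball has a $1/2$-net of size at most $5^{cJ^k}$. The supremum of a linear functional over the ball is at most twice its largest absolute value on the net. The net functions are bounded by one. The maximal inequality for finitely many Rademacher sums therefore bounds the Rademacher complexity of $\mathcal H_i$ by
$$2\Lambda\sqrt{2\log(2p^k5^{cJ^k})/n}\le C\sqrt{(J^k+L)/n}\le C\varepsilon .$$
The map $y\mapsto e^{-y}-1$ is $e^\Lambda$-Lipschitz on $[-\Lambda,\Lambda]$. By symmetrization, the contraction principle (Ledoux & Talagrand 1991), (A.1) and a union bound,
$$\max_i\sup_{h\in\mathcal H_i}|(\mathbb P^{(1)}-E)e^{-h}|\le C\varepsilon$$
with probability at least $1-\delta/2$.

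By (A.2), the function $H_i^\circ=\sum_{T\ni i}f_T^\circ$ belongs to $\mathcal H_i$ and satisfies $\|H_i^\circ-H_i\|_\infty^2\le C\varepsilon$. The definition of $\widehat h_i$ and the upper bound in the proposition give
$$Ee^{-\widehat h_i}\le Ee^{-H_i^\circ}+C\varepsilon\le Ee^{-H_i}+C\varepsilon .$$
The lower bound in the proposition now yields (3.1). ∎

### A.3 Proof of Lemma 3.1.2

Fix $S$ and write $x=(u,z)$ with $u=x_S$. Put
$$H_S=\sum_{T\cap S\ne\emptyset}f_T,\qquad F=\sum_{T\supseteq S}f_T,\qquad g=H_S-F,\qquad\Delta=g-\widehat g .$$
The density of the measure $\mu=e^{-H_S}P$ does not depend on $u$, so $\mu=du\otimes\kappa(dz)$ for some measure $\kappa$. Since $|H_S|\le k\lambda$, the total mass $\kappa_0$ of $\kappa$ lies in $[C^{-1},C]$. For the same reason the norm $\|\cdot\|_\mu$ of $L_2(\mu)$ is comparable to that of $L_2(P)$. By the definition of $m$,
$$m(u)=\int e^{F+\Delta}\,\kappa(dz).\tag{A.4}$$

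The operator $A_j$ removes the centered components containing $j$ and fixes the others. Consequently
$$\Delta=(I-\Pi)\sum_{i\in S}\Big(\prod_{j\in S,\ j<i}A_j\Big)(H_i-\widehat h_i).$$
All operators here are orthogonal projections in $L_2(\mu)$. Thus (3.1) and the definition of $\Delta$ give
$$\|\Delta\|_\mu^2\le C\varepsilon,\qquad\Pi\Delta=0,\qquad|\Delta|\le k(\lambda+\Lambda).\tag{A.5}$$
Let $m_0=\int e^\Delta\,d\kappa$. Because $\Pi$ annihilates both $1$ and $\Delta$,
$$\|\Pi m_0\|_1=\Big\|\Pi\int(e^\Delta-1-\Delta)\,d\kappa\Big\|_1\le C\|\Delta\|_\mu^2\le C\varepsilon.\tag{A.6}$$

*Part (i).* Here $F=0$ and $m=m_0$, so (A.6) gives $\|\Pi R_1m\|_1\le C\varepsilon$. It remains to bound $\|Qm\|_2$.

Let $g^\circ$ be obtained from $g$ by replacing each $f_T$ with $f_T^\circ$. Write $\Delta=D+\xi$, where $D=g^\circ-\widehat g$ and $\xi=g-g^\circ$. By (A.2) and (A.5), we have $|\xi|\le c\lambda\sqrt\varepsilon$ and $\|D\|_\mu\le C\sqrt\varepsilon$. Also $\Pi\xi=0$. We apply $Q$ to each term of
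$$e^\Delta=e^D+\xi+(e^D-1)\xi+e^D(e^\xi-1-\xi)$$
and integrate against $\kappa$.

- For fixed $z$, the restriction of $D(\cdot,z)$ to a coarse cube is a polynomial of degree at most $r$ whose absolute coefficients sum to at most $2k\Lambda$. The derivatives of $e^{D(\cdot,z)}$ of order $2r+2$ are therefore bounded by $C$ on that cube. By Taylor's theorem, $e^{D(\cdot,z)}$ is uniformly within $CJ^{-2r-2}\le C\varepsilon$ of an element of $W_1$. Since $Q$ annihilates $W_1$, the first term contributes at most $C\varepsilon$ in $L_2$.
- The second term is annihilated by $Q$.
- The third term contributes at most $C\sqrt\varepsilon\int\|D(\cdot,z)\|_2\,\kappa(dz)\le C\sqrt\varepsilon\,\|D\|_\mu\le C\varepsilon$.
- The fourth term is uniformly at most $C\varepsilon$.

Hence $\|Qm\|_2\le C\varepsilon$.

*Part (ii).* Now $F=f_S(u)$. Since $\|\Pi R_2m\|_1\le G_S^\star$, every $t$ in the range of $\Pi R_2$ satisfies
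$$\langle t,m\rangle\le\|t\|_\infty G_S^\star.\tag{A.7}$$
First take $t_1=R_2F$, which is in this range and is bounded by $C$. By (A.4),
$$\langle t_1,m\rangle=\langle t_1,\Pi m_0\rangle+\int F(e^F-1)e^\Delta\,d\mu+\int(t_1-F)(e^F-1)e^\Delta\,d\mu.\tag{A.8}$$
The middle integrand is pointwise at least $C^{-1}F^2$. By (A.6) and (A.3), the other two terms are at most $C\varepsilon$ in absolute value. Therefore (A.7) gives
$$\|F\|_2^2\le C(G_S^\star+\varepsilon).\tag{A.9}$$

Next take $t_2=\Pi R_2\,\mathrm{sign}(F)$, so that $\|t_2\|_\infty\le c$. By (A.3),
$$\langle t_2,F\rangle=\langle\mathrm{sign}(F),R_2F\rangle\ge\|F\|_1-C\varepsilon .$$
For every $z$, the function $t_2$ is orthogonal to $1$ and to $\Delta(\cdot,z)$. Expanding the exponential in (A.4) gives
$$\langle t_2,m\rangle\ge\kappa_0\langle t_2,F\rangle-C\|F+\Delta\|_\mu^2\ge\kappa_0\|F\|_1-C(\|F\|_2^2+\varepsilon).$$
Together with (A.7) and (A.9), this proves (ii).

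*The pairwise variant.* When $|S|=2$ we have $\Delta=\Delta_1(u_1,z)+\Delta_2(u_2,z)$, where each $\Delta_j$ integrates to zero in $u_j$. For fixed $z$, the function $\Pi e^\Delta$ is the product of the centered versions of $e^{\Delta_1}$ and $e^{\Delta_2}$. The two factors depend on different variables, so
$$\|\Pi m_0\|_2\le C\int\|\Delta_1(\cdot,z)\|_2\|\Delta_2(\cdot,z)\|_2\,\kappa(dz)\le C\|\Delta\|_\mu^2\le C\varepsilon .$$
This proves (i). For (ii), the first and third terms of (A.8) are now at most $C\varepsilon\|F\|_2$ in absolute value, while $\langle t_1,m\rangle\le\|F\|_2G_S^\star$. Dividing by $\|F\|_2$ gives $\|F\|_2\le C(G_S^\star+\varepsilon)$. ∎

### A.4 Proof of Theorem 3.2.1

Condition on the first sample and fix $S$. The argument applies to both choices of $Q$. Put
$$\eta=\widehat m-R_2m,\qquad b=Qm,\qquad\rho_j^2=(J^{jk}+L)/n\quad(j=1,2).$$
Then $\|b\|_\infty\le C$. Condition C and the definition of $\tau$ imply
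$$L/n\le\rho_1^2\le\varepsilon^2,\qquad\rho_2^2\le\tau\varepsilon^2,\qquad\rho_2\sqrt{L/n}\le\varepsilon^2,\qquad\tau L/n\le C\varepsilon^2.\tag{A.10}$$

*A uniform bound.* For $v\in W_2$ we have $\langle\eta,v\rangle=(\mathbb P^{(2)}-E)[w\,v(U)]$ and $E[w^2v(U)^2]\le C\|v\|_2^2$. Summing over an orthonormal basis of $W_j$ gives $E\|R_j\eta\|_2^2\le C\rho_j^2$.

Apply (A.1) to the functions $wv$ with $v\in W_j$ and $\rho_j\|v\|_2+(L/n)\|v\|_\infty\le1$. Each of the three terms in (A.1) is at most $C$. By homogeneity, with probability at least $1-2e^{-x}$,
$$|\langle\eta,v\rangle|\le C\{\rho_j\|v\|_2+(L/n)\|v\|_\infty\}\quad\text{for all }v\in W_j,\ j=1,2.\tag{A.11}$$
Applying (A.1) to the single function $wb$ gives, with probability at least $1-e^{-x}$,
$$|\langle\eta,b\rangle|\le C(\varepsilon\|b\|_2+\varepsilon^2).\tag{A.12}$$
We work on these events.

*The coarse term.* Take $v=R_1\,\mathrm{sign}(R_1\eta)$ and $j=1$ in (A.11). This gives $\|R_1\eta\|_1\le C\varepsilon$, and hence
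$$\big|\,\|\Pi R_1\widehat m\|_1-\|\Pi R_1m\|_1\big|\le C\varepsilon.\tag{A.13}$$

*The trimmed cubes.* Let $B$ be the union of the trimmed cubes, let $|B|$ be its volume, and put $I_B=\|\eta1_B\|_1$. On every fine cube the root mean square of $R_2m$ is at most $C_0\le\tau/2$. On a trimmed cube the root mean square of $\eta$ is therefore at least $\tau/2$. It follows that $\tau|B|\le cI_B$.

Take $v=R_2(1_B\,\mathrm{sign}\,\eta)$ and $j=2$ in (A.11). Using (A.10),
$$I_B\le C(\rho_2|B|^{1/2}+\varepsilon^2)\le C(\varepsilon\sqrt{I_B}+\varepsilon^2).$$
Thus $I_B\le C\varepsilon^2$ and $|B|\le C\varepsilon^2$, which give
$$\|\widehat m-\widetilde m\|_1\le I_B+C|B|\le C\varepsilon^2.\tag{A.14}$$

*The retained cubes.* The function $v=\eta1_{B^c}$ lies in $W_2$ and is bounded by $c\tau$. By (A.11) and (A.10),
$$\|v\|_2^2=\langle\eta,v\rangle\le C(\rho_2\|v\|_2+\varepsilon^2).$$
Hence $\|\widetilde m-R_2m\|_2\le\|v\|_2+C|B|^{1/2}\le C(\rho_2+\varepsilon)$. The direction $t=Q\widetilde m$ therefore satisfies
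$$\|t\|_\infty\le c\tau,\qquad\|t\|_2\le\|b\|_2+C(\rho_2+\varepsilon).\tag{A.15}$$

*The third sample.* Given the first two samples, the mean of $Y_S$ is
$$\langle t,m\rangle=\langle\widetilde m,b\rangle=\|b\|_2^2+\langle\eta,b\rangle+\langle\widetilde m-\widehat m,b\rangle .$$
By (A.12) and (A.14), it differs from $\|b\|_2^2$ by at most $C(\varepsilon\|b\|_2+\varepsilon^2)$. By (A.1), (A.15) and (A.10), with probability at least $1-e^{-x}$,
$$|Y_S-\langle t,m\rangle|\le C\big(\|t\|_2\sqrt{L/n}+\tau L/n\big)\le C(\varepsilon\|b\|_2+\varepsilon^2).$$
Thus $\big|Y_S-\|b\|_2^2\big|\le C\varepsilon(\|b\|_2+\varepsilon)$. Treating the cases $\|b\|_2\le\varepsilon$ and $\|b\|_2>\varepsilon$ separately, we obtain
$$\Big|\sqrt{\max(Y_S,0)}-\|b\|_2\Big|\le C\varepsilon .$$
Together with (A.13), this gives $|G_{n,S}-G_S^\star|\le C\varepsilon$ with probability at least $1-4e^{-x}$. There are at most $p^k$ sets $S$, and $4p^ke^{-x}=\delta/2$. ∎

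### A.5 Proof of Theorem 3.3.1

With probability at least $1-\delta$, both (3.1) and $\max_S|G_{n,S}-G_S^\star|\le C_2\varepsilon$ hold. A null set then has $G_{n,S}\le(C_1+C_2)\varepsilon$ and is not selected. Every pair in a set that is not null is an edge, which proves (ii).

If a maximal set is not selected, then $G_S^\star\le(C_1+2C_2)\varepsilon$. By Lemma 3.1.2, $\|f_S\|_1\le C_1(C_1+2C_2+1)\varepsilon$. Any $C_3$ larger than this coefficient gives (i). Every edge lies in a maximal set, so exact recovery follows under Condition D. The argument for the pairwise variant is identical. ∎

### A.6 Proof of Theorem 3.4.1

In this proof constants may depend on $k$ and $s$.

*Upper bound.* Take $r=\lceil s\rceil-1$, $\varepsilon=\alpha/C_3$ and $J=\lceil\varepsilon^{-1/(2s)}\rceil$. The least $n$ satisfying Condition C has $3n\le e^{c_2\lambda}N$. Theorem 3.3.1 applies.

*Lower bound: the models.* From here on, $n$ denotes the total sample size. Fix a smooth function $\varphi$ on $[0,1]$ with $\int\varphi=0$, $\|\varphi\|_{C^s}\le1/2$ and $\varphi=-c_0<0$ on $[0,1/2]$. Let $P_0$ have independent coordinates with potentials $\lambda\varphi$. Its graph is empty and its width is at most $\lambda/2$. By Jensen's inequality, the joint density of any $k$ coordinates equals a constant $\pi\le e^{-kc_0\lambda}$ on $[0,1/2]^k$.

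Let $\psi\ne0$ be a product of $k$ smooth univariate functions, each compactly supported in $(0,1)$, bounded by one and integrating to zero. Divide $[0,1/2]^k$ into $K=\ell^k$ equal cubes with lower corners $u_1,\dots,u_K$. For $\sigma\in\{-1,1\}^K$ define
$$\zeta_\sigma(u)=a\sum_{q=1}^K\sigma_q\,\psi\big(2\ell(u-u_q)\big),\qquad a=2^{k+1}\alpha/\|\psi\|_1 .$$
Each $\zeta_\sigma$ is centered and has $\|\zeta_\sigma\|_1=2\alpha$. We take $\alpha_0$ small enough that $a\le1/2$.

Choose $M=\lfloor p/k\rfloor$ disjoint sets $S_1,\dots,S_M$ of size $k$, and let
$$dP_{j,\sigma}=\{1+\zeta_\sigma(x_{S_j})\}\,dP_0 .$$
These are probability measures, because the density of $X_{S_j}$ under $P_0$ is constant on the support of $\zeta_\sigma$.

For $i\le\lceil s\rceil$, the derivatives of $\log(1+\zeta_\sigma)$ of order $i$ are bounded by $ca\ell^i$. Hence its $C^s$ norm is at most $ca\ell^s$. The operators $A_i$ do not increase this norm, so the norms of its centered components sum to at most $c_3a\ell^s$. Set $\ell=\lfloor(2c_3a)^{-1/s}\rfloor$. For small $\alpha_0$ we have $\ell\ge1$ and $K\ge c\alpha^{-k/s}$. The width of $P_{j,\sigma}$ is at most $\lambda/2+1/2\le\lambda$.

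Since $|\log(1+y)-y|\le y^2$ for $|y|\le1/2$, the potential on $S_j$ differs from $\zeta_\sigma$ by at most $2^ka^2$. Its $L_1$ norm is therefore at least $\alpha$ when $\alpha_0$ is small. So $S_j$ is the only maximal set, Condition D holds in both $L_1$ and $L_2$, and the graph is the clique on $S_j$.

*Lower bound: the testing argument.* Suppose that a procedure satisfies (1.2) on the whole class. Let $\Omega_j$ be the event that it returns the clique on $S_j$. These events are disjoint and are all errors under $P_0$, so $P_0^n(\Omega_j)\le\delta/M$ for some $j$.

Let $\mathcal L$ be the average over $\sigma$ of $dP_{j,\sigma}^n/dP_0^n$. Then $E_0[\mathcal L1_{\Omega_j}]\ge3/4$. By the Cauchy–Schwarz inequality,
$$\log E_0\mathcal L^2\ge\log\frac{9M}{16\delta}\ge\frac12\log\frac M\delta\ge cL,\tag{A.16}$$
where we used $M/\delta\ge4$ and $M\ge p/(2k)$.

On the other hand, put $\vartheta=2^{-k}\pi a^2\|\psi\|_2^2$. For independent uniform sign vectors $\sigma,\sigma'$,
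$$E_0\mathcal L^2=E_{\sigma,\sigma'}\Big(1+\frac\vartheta K\sum_q\sigma_q\sigma_q'\Big)^n\le\cosh\Big(\frac{n\vartheta}K\Big)^K\le\exp\Big(\min\Big\{n\vartheta,\frac{n^2\vartheta^2}{2K}\Big\}\Big).$$
Comparing with (A.16) gives $n\vartheta\ge c(L+\sqrt{KL})$. Since $\vartheta\le ce^{-kc_0\lambda}\alpha^2$ and $K\ge c\alpha^{-k/s}$, we conclude that $n\ge c_1e^{c_1\lambda}N$. ∎

### A.7 Proof of Corollary 3.4.1

Take $J=1$, so that $R_1=R_2$ and $Q=0$. The inequality $J^{-2s}\le\varepsilon$ was used only for the approximation errors in (A.2) and (A.3), and for bounding $Qm$. All three quantities now vanish. Theorem 3.3.1 therefore holds whenever $n\varepsilon^2\ge2L$, which gives the upper bound.

For the lower bound, let $P_0$ be uniform and fix $M=\lfloor p/k\rfloor$ disjoint pairs. The alternative for the pair $\{i,j\}$ has the single potential $f=16\alpha(x_i-\frac12)(x_j-\frac12)$. Then $\|f\|_1=\alpha$ and $|f|\le4\alpha$, and the width is at most $\lambda$ for small $\alpha$. The normalizing constant is at least one, so Hoeffding's lemma gives
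$$E_0\mathcal L^2\le(E_0e^{2f})^n\le e^{32n\alpha^2}.$$
The argument leading to (A.16) now yields $n\ge c\alpha^{-2}L$. ∎
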